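\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\bX}{\bm{X}}\newcommand{\bY}{\bm{Y}}\newcommand{\bZ}{\bm{Z}}
\newcommand{\bE}{\bm{E}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\RI}{R_{\mathrm{I}}}\newcommand{\RC}{R_{\mathrm{C}}}
\newcommand{\EC}{E_{\mathrm{C}}}\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\Po}{P_{\mathrm{e,o}}}\newcommand{\Pu}{P_{\mathrm{e,u}}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{The Reliability Function of Identification\\ Based on Vector--Quantized Codewords}
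\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study identification systems in which memoryless source vectors are compressed by a common encoder and stored, and a noisy version of one of the original vectors must later be traced to its index. Merhav (2016) derived the error exponent of a universal decoder for a certain ensemble of vector quantizers. We prove that this exponent, once optimized, is the reliability function of the problem: no encoder and no decoder can improve on it, at any identification rate, at any compression rate, and for any discrete memoryless channel. The formula is single--letter, it covers fixed--length and variable--length compression, and it extends to an unknown channel from an arbitrary class. Behind it lies a stronger fact. Every encoder, with maximum likelihood (ML) decoding, is matched within a subexponential factor by one type--covering quantizer with universal decoding, simultaneously for all memoryless sources, channels and database sizes. We also prove Merhav's conjecture that his decoder attains the ML exponent when the channel has zero entries. Finally, we derive a sphere--packing bound for joint compression of the entire database, which yields the exact exponent near capacity for strictly positive channels.
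\end{abstract}

\section{Introduction}

Biometric identification, content identification and pattern recognition share a simple information--theoretic model \cite{Tuncel09}, \cite{WO08}, \cite{WKGL03}. During {\it enrollment}, about $e^{n\RI}$ independent source vectors of length $n$ are compressed and stored. During {\it identification}, one of the uncompressed vectors is observed through a noisy channel, and the system must name its index. The designer controls the encoder and the decoder. The source vectors, which play the role of codewords, are random by the nature of the problem.

Tuncel \cite{Tuncel09} found the capacity of this model, and Zhou, Tan, Yu and Motani \cite{ZTYM} proved an exponential strong converse. Below capacity, Dasarathy and Draper obtained an achievable error exponent using the maximum mutual information decoder \cite{DD11}, and later a sphere--packing converse \cite{DD14}. The closest work to ours is that of Merhav \cite{M16}, who improved the exponent of \cite{DD11} with a new universal decoder. He showed that ML decoding gives the same exponent if all channel transition probabilities are positive, and he conjectured that positivity is not needed. Both of his theorems concern one ensemble of quantizers. They leave open whether another kind of encoder, such as one that uses binning or algebraic structure, could do better. To our knowledge, the reliability function has not been determined before.

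Our contributions are the following.
\begin{enumerate}
\item We determine the reliability function, over all encoders and decoders and at all rates, under a fixed--length constraint and under each of the three constraints listed in \cite{M16}. It is the min--max--min expression of \cite{M16}, with a reproduction alphabet of $|\cX|+|\cZ|$ letters, where $\cX$ and $\cZ$ are the source and query alphabets. We also determine it when the channel is known only to belong to a given class (Theorem 1).
\item We prove the conjecture of \cite{M16}, both on the ensemble average and for all but a double--exponentially small fraction of the individual quantizers (Theorem 2).
\item We show that any encoder can be replaced by a type--covering quantizer that is essentially as good for all sources, channels and database sizes at once (Theorem 3).
\item We bound the exponent of encoders that compress the whole database jointly (Theorem 4). For strictly positive channels and rates near capacity, they gain nothing over separate variable--length encoding. An example shows that in general they can gain.
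\end{enumerate}

The achievability proof follows \cite{DD11} and \cite{M16}; the new part is the converse. It uses a quantized, sequence--by--sequence version of the classical auxiliary variable ``encoder output and past source symbols'' of Wyner \cite{Wyner75} and Ahlswede and K\"orner \cite{AK75}. Exponentially tight converses involving auxiliary variables are known in neighboring problems, notably Yu's strong Brascamp--Lieb inequalities \cite{Yu1} and the exact exponents of Wu and Joudeh \cite{WJ} for information bottleneck source coding.

Section 2 fixes the notation, Section 3 defines the problem, and Section 4 explains the idea. Section 5 contains the main theorem, a discussion, and the direct part of the proof. Section 6 contains the lower bounds on the error probability. Section 7 treats joint compression, and Section 8 concludes.

\section{Notation Conventions}

Capital letters denote random variables, calligraphic letters denote sets, and bold letters denote vectors of length $n$. Logarithms are natural, $[t]_+=\max\{t,0\}$, $h$ is the binary entropy function, and $\|Q-Q'\|$ is half the $\ell_1$ distance. Information measures under a distribution $Q$ carry the subscript $Q$. Empirical quantities carry a hat, as in $\hat P_{\bx}$ and $\hat I_{\by\bz}(Y;Z)$. Type classes and conditional type classes are written $\cT(Q)$ and $\cT(\by|\bz)$. An {\it extension} of $Q_{XY}$ is a distribution $Q_{XYZ}$ with that marginal. For a source $G$ and a channel $W$, we abbreviate
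\[
D_G(Q)=D(Q_X\|G),\qquad
D_W(Q)=\sum_{x,y,z}Q_{XYZ}(x,y,z)\log\frac{Q_{Z|XY}(z|x,y)}{W(z|x)} .
\]

The finite alphabets $\cX$ and $\cZ$ are fixed and have at least two letters each. The finite auxiliary alphabet $\cY$ will sometimes grow with $n$, so we keep track of
\[
\eta=|\cX||\cY||\cZ|\,\frac{\log(n+1)}{n}.
\]
We always assume $n\ge2|\cX||\cY||\cZ|$, and we note that $e^{n\eta}\ge(n+1)^4$. We use the standard type bounds \cite[Chap.~2]{CK11} in the following form. There are at most $e^{n\eta}$ joint types. A (conditional) type class has between $e^{n(H-\eta)}$ and $e^{nH}$ members, and probability between $e^{-n(D+\eta)}$ and $e^{-nD}$, where $H$ and $D$ are the corresponding (conditional) entropy and divergence.

\section{Problem Formulation}

\subsection{General Setting}

A memoryless source $G$ emits $M\ge2$ independent vectors $\bX_1,\ldots,\bX_M\in\cX^n$. Without loss of generality, $G(x)>0$ for all $x$. We put $R_n=\frac1n\log(M-1)$, and in asymptotic statements, $R_n\to\RI\ge0$. An {\it encoder} is an arbitrary function $f$ on $\cX^n$. Its values $u$ are called {\it labels}, and their inverse images are called {\it cells}. The database holds $U_m=f(\bX_m)$, $m=1,\ldots,M$.

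An index $J$ is drawn uniformly, and $\bX_J$ is fed into a discrete memoryless channel (DMC) $W$, whose output is $\bZ\in\cZ^n$. A decoder estimates $J$ from $(\bZ,U_1,\ldots,U_M)$. Let $P(\bx|u)$ be the conditional distribution of a source vector given its label. The optimal, ML decoder maximizes $P(\bZ|U_m)$, where $P(\bz|u)=\sum_{\bx}P(\bx|u)W(\bz|\bx)$. Its error probability is denoted by $\Po(f)$.

The labels have lengths $L(u)$, in nats, with $\sum_ue^{-L(u)}\le1$. We impose one of the following constraints on $L=L(f(\bX))$, where $\RC,\EC,s,\Lambda>0$. The last three are those of \cite{M16}. With each constraint we associate a function $r(Q_X)$.
\begin{center}
\begin{tabular}{lll}
(C1) & $L\le n\RC$ always, & $r(Q_X)=\RC$;\\
(C2) & $\bE L\le n\RC$, & $r(Q_X)=\RC$ if $Q_X=G$, and $\infty$ otherwise;\\
(C3) & $\Pr\{L\ge n\RC\}\le e^{-n\EC}$, & $r(Q_X)=\RC$ if $D_G(Q)\le\EC$, and $\infty$ otherwise;\\
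(C4) & $\bE e^{sL}\le e^{n\Lambda}$, & $r(Q_X)=[\Lambda+D_G(Q)]/s$.
\end{tabular}
\end{center}

Let $\cW$ be any nonempty class of DMCs from $\cX$ to $\cZ$. A known channel corresponds to $\cW=\{W\}$. Define $P_n^*$ as the infimum, over all $(f,L)$ that meet the constraint and all decoders, of the supremum over $W\in\cW$ of the error probability. The {\it reliability function} is $\lim_n-\frac1n\log P_n^*$.

\subsection{Regular Quantizers}

Assign to each type $Q_X$ a joint type $Q_{XY}$ and a codebook $\cC_Q\subseteq\cT(Q_Y)$. Consider an encoder that maps each $\bx\in\cT(Q_X)$ to a label $u=(Q_X,\by)$, with $\by\in\cC_Q$ and $(\bx,\by)\in\cT(Q_{XY})$. We call it a {\it $\Delta$--regular quantizer} if, for all $Q_X$, $\by\in\cC_Q$ and $\bz$,
\begin{equation}\label{pack}
N(u|\bz):=|\cC_Q\cap\cT(\by|\bz)|\le
\exp\{n([I_Q(X;Y)-\hat I_{\by\bz}(Y;Z)]_++\Delta)\}.
\end{equation}
A constant $\bz$ gives $|\cC_Q|\le e^{n[I_Q(X;Y)+\Delta]}$. Hence we may, and always will, use the lengths
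\begin{equation}\label{length}
L(u)=n[I_Q(X;Y)+\Delta+\eta].
\end{equation}
The next lemma is proved in Appendix A.1.

\begin{lemma}\label{exist}
Let $\Delta\ge2\eta$. For each $Q_X$, form $\cC_Q$ by $\lceil e^{n[I_Q(X;Y)+\Delta]}\rceil$ independent uniform draws from $\cT(Q_Y)$. If $Y=X$ under $Q$, one may take $\cC_Q=\cT(Q_X)$ instead. Except with probability at most $(|\cX|^n+e^{n\eta}|\cZ|^n)\exp\{-e^{n\Delta/2}\}$, every $\bx$ has a codeword of the required joint type, and every rule for selecting such a codeword gives a $2\Delta$--regular quantizer.
\end{lemma}

In particular, $4\eta$--regular quantizers exist for every assignment of joint types, once $n$ exceeds a threshold that depends only on $|\cX|$ and $|\cZ|$. The ensemble of \cite[Subsection 3.2]{M16} is of the kind described in the lemma. There, $Q_X$ can be read off $\by$, so it need not be stored.

We consider two decoders for regular quantizers, neither of which depends on $W$. Merhav's decoder selects the entry whose label minimizes $N(u|\bz)e^{-n[I_Q(X;Y)+D_G(Q)]}$. A simpler one maximizes
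\[
d(u,\bz)=D_G(Q)+\min\{I_Q(X;Y),\hat I_{\by\bz}(Y;Z)\}.
\]
We write $\Pu(f)$ for the error probability of either one. All our statements hold for both.

\section{The Basic Idea}

A cell of a regular quantizer lies in a conditional type class around a center $\by$, and this is what makes it tractable. An arbitrary cell, such as a random bin, has no useful center. Our first observation is that it acquires one if the center may depend {\it causally} on $\bx$. Take $y_i$ to be a quantized version of the conditional distribution of $x_i$ given $x_1,\ldots,x_{i-1}$ within the cell. The cell is then essentially at least as large as the conditional type class of $\bx$ given $\by$. On the other hand, the upper bounds of the method of types survive causal dependence. The joint type of $(\bx,\by)$ therefore acts as a test channel, and it is determined by the encoder alone, before $W$ is specified.

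The second observation concerns the error probability. The lower bound in \cite{M16} rests on a pointwise lower bound on $P(\bz|u)$, which is where positivity of $W$ is used. We need only the total mass of a certain part of $P(\cdot|u)$ and a pointwise {\it upper} bound on that part. Together, these force the likelihood functions of different entries to overlap. Since the entries are independent and identically distributed, the overlap can be bounded tightly even for $M=2$. This is why no gap remains at low rates.

\section{Main Result}

For a distribution $Q_{XY}$, define
\begin{equation}\label{EW}
E_W(Q_{XY},R)=\min_{Q_{Z|XY}}\bigl\{D_G(Q)+D_W(Q)+[I_Q(Y;Z)+D_G(Q)-R]_+\bigr\}.
\end{equation}
This function is $1$--Lipschitz in $R$. With $\cY$ ranging over all finite alphabets, let
\begin{equation}\label{F}
F(Q_X,r)=\sup_{Q_{Y|X}:\ I_Q(X;Y)\le r}\ \inf_{W\in\cW}E_W(Q_{XY},\RI).
\end{equation}

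\begin{theorem}\label{main}
For every source $G$, every class $\cW$, every $\RI\ge0$, and each of the constraints (C1)--(C4),
\begin{equation}\label{rel}
\lim_{n\to\infty}-\frac1n\log P_n^*=E^*(\RI):=\min_{Q_X}F(Q_X,r(Q_X)).
\end{equation}
The limit is the same if the decoder is told $W$. If $\cW=\{W\}$, the supremum in (\ref{F}) is attained with $|\cY|=|\cX|+|\cZ|$.
\end{theorem}

We discuss the theorem before proving it.

In our notation, the exponent of \cite[Theorem 1]{M16} is the minimum, over $Q_X$ and $Q_{Z|XY}$, of
\[
D_G(Q)+D_W(Q)+\max\{[I_Q(Y;Z)-I_Q(X;Y)]_+,\ [I_Q(Y;Z)+D_G(Q)-\RI]_+\}.
\]
This objective is never smaller than that of (\ref{EW}), and the two agree when $I_Q(Y;Z)\le I_Q(X;Y)$. Moreover, (\ref{EW}) always has a minimizer of this kind: by data processing, an extension with $I_Q(Y;Z)>I_Q(X;Y)$ is no better than $Q_{Z|XY}=W$. Merhav's exponent is therefore $\min_{Q_X}E_W(Q_{XY},\RI)$. For a known channel, Theorem \ref{main} thus says that optimizing his test channels gives the best exponent of any system.

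The best test channel may depend on $W$, so a universal decoder alone does not give a universal system. Formula (\ref{F}) accounts for an encoder that does not know $W$: the test channel is chosen after $Q_X$ but before $W$. Appendix A.4 evaluates (\ref{rel}) for the binary symmetric source, where one test channel turns out to be optimal for all binary symmetric channels.

The proof uses the following approximation facts, established in Appendix A.2. The cardinality bound is proved in Appendix A.3.

\begin{lemma}\label{approx}
There is a nondecreasing function $\omega$, depending only on $G$ and $|\cZ|$, with $\omega(\tau)\to0$ as $\tau\to0$, such that the following hold for all $\cY$ and $W$.
\begin{enumerate}
\item[(a)] If $\|Q_{XY}-Q'_{XY}\|\le\tau$, then $I(X;Y)$ and $D_G$ differ by at most $\omega(\tau)$ between $Q$ and $Q'$. For every extension of $Q_{XY}$ there is an extension of $Q'_{XY}$ with $D_W(Q')\le D_W(Q)$ and $I_{Q'}(Y;Z)\le I_Q(Y;Z)+\omega(\tau)$. Hence $E_W$ differs by at most $3\omega(\tau)$.
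\item[(b)] If $Q_{XY}$ is a type, then for every extension $Q$ there is an extension $Q'$ that is a type, with $D_W(Q')\le D_W(Q)+\eta$ and $I_{Q'}(Y;Z)\le I_Q(Y;Z)+2\eta$.
\item[(c)] Let $r,r'\ge r_0>0$, $|r-r'|\le\tau$ and $\|Q_X-Q'_X\|\le\tau$. Every $Q_{XY}$ with $I_Q(X;Y)\le r$ is within distance $\tau+[\tau+\omega(\tau)]/r_0$ of some $Q'_{XY}$ with marginal $Q'_X$ and $I_{Q'}(X;Y)\le r'$.
\end{enumerate}
\end{lemma}

By (a) and (c), $F$ is jointly continuous for $r>0$. It is nondecreasing in $r$, and it does not depend on $r$ for $r\ge\log|\cX|$. Since $r(\cdot)$ is lower semicontinuous, the minimum in (\ref{rel}) is attained. Applying (a) and (c) to the points of a finite net also shows that, given $r_0,\delta>0$, a single finite $\cY$ suffices to come within $\delta$ of $F(Q_X,r)$ for all $Q_X$ and all $r\ge r_0$.

\pf{Proof of the direct part of Theorem \ref{main}}
For a $\Delta$--regular quantizer $f$, let $E_W(f)$ be the minimum of $E_W(Q_{XY},R_n)$ over its assigned joint types. We first show that
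\begin{equation}\label{ub}
\Pu(f)\le\exp\{-n[E_W(f)-\Delta-2\eta]\}.
\end{equation}
Fix $\bz$, and group the labels by $(Q_X,\hat P_{\by\bz})$. There are at most $(n+1)^{|\cX|+|\cY||\cZ|}\le e^{n\eta}$ groups. A cell has at most $e^{nH_Q(X|Y)}$ members, so its probability is at most $e^{-n[I_Q(X;Y)+D_G(Q)]}$. By (\ref{pack}),
\[
\Pr\{f(\bX)\mbox{ is in the group of }u\}\le N(u|\bz)e^{-n[I_Q(X;Y)+D_G(Q)]}\le e^{-n[d(u,\bz)-\Delta]}.
\]
One decoder minimizes the middle expression and the other minimizes the last. Each of these scores is constant on a group and bounds its probability. Hence an independent label scores at least as well as $u$ with probability at most $e^{-n[d(u,\bz)-\Delta-\eta]}$.

The queried vector, its codeword and the query have joint type $Q$ with probability at most $e^{-n[D_G(Q)+D_W(Q)]}$. The union bound, truncated at $1$, gives
\[
\Pu(f)\le e^{n(\Delta+2\eta)}\max_Q
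e^{-n\left(D_G(Q)+D_W(Q)+[\min\{I_Q(X;Y),I_Q(Y;Z)\}+D_G(Q)-R_n]_+\right)},
\]
where $Q$ ranges over extensions of the assigned joint types. The expression in parentheses in the last exponent is at least $E_W(Q_{XY},R_n)$. This is immediate if $I_Q(Y;Z)\le I_Q(X;Y)$. Otherwise, substitute $Q_{Z|XY}=W$ in (\ref{EW}) and use data processing. This proves (\ref{ub}).

Now fix a small $\delta>0$. Under (C1) and (C4), put $r_\delta=r-\delta$. Under (C2) and (C3), put $r_\delta(Q_X)=\RC-\delta$ if $D_G(Q)\le\EC+\delta$, and $r_\delta(Q_X)=\infty$ otherwise, reading $\EC=0$ for (C2). For each type $Q_X$, choose a test channel that comes within $\delta$ of $F(Q_X,r_\delta(Q_X))$, using one alphabet $\cY$ for all types and all $n$. Round it to a conditional type, which moves $Q_{XY}$ by $O(1/n)$, and take a $4\eta$--regular quantizer.

By (\ref{length}) and Lemma \ref{approx}(a), the lengths are at most $n[\min\{r_\delta(Q_X),\log|\cX|\}+o(1)]$, uniformly in $Q_X$. Since $\cT(Q_X)$ has probability at most $e^{-nD_G(Q)}$, the relevant constraint holds for all large $n$. By (\ref{ub}) and Lemma \ref{approx}(a),
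\[
\liminf_{n\to\infty}-\frac1n\log P_n^*\ge\inf_{Q_X}F(Q_X,r_\delta(Q_X))-\delta .
\]
If $\delta\to0$ and $Q_X^\delta\to Q_X$ along a sequence, then $\liminf r_\delta(Q_X^\delta)\ge r(Q_X)$. By compactness and the continuity of $F$, the limit inferior of the right side as $\delta\to0$ is thus at least $E^*(\RI)$.\eop

\section{A Matching Lower Bound for Arbitrary Encoders}

In this section we prove two finite--length theorems and then the converse part of Theorem \ref{main}.

\begin{theorem}\label{conj}
For every $\Delta$--regular quantizer $f$, every DMC $W$ and every $M\ge2$,
\[
e^{-n[E_W(f)+\Delta+12\eta]}\le\Po(f)\le\Pu(f)\le e^{-n[E_W(f)-\Delta-2\eta]}.
\]
\end{theorem}

This settles the conjecture of \cite{M16}. By Lemma \ref{exist}, a member of that ensemble is $2\Delta$--regular except with double--exponentially small probability. The number $E_W(f)$ is bounded and depends only on the assigned joint types. So, for every DMC, the ensemble--average exponents of the ML decoder and of Merhav's decoder are both within $2\Delta+o(1)$ of his formula, where $\Delta$ is arbitrarily small, as in \cite{M16}.

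\begin{theorem}\label{dom}
There is a sequence $\epsilon_n=O(n^{-1/(|\cX|+1)}\log n)$, depending only on $|\cX|$ and $|\cZ|$, with the following property for all large $n$. For every encoder $f$ with lengths $L$, there is an $\epsilon_n$--regular quantizer $f^*$, with lengths $L^*$, such that:
\begin{enumerate}
\item[(a)] $L^*(f^*(\bx))\le L(f(\bx))+n\epsilon_n$ for all but a fraction $1/n$ of each type class;
\item[(b)] $\Pu(f^*)\le e^{n\epsilon_n}\Po(f)$ simultaneously for all $G$, all $W$ and all $M\ge2$.
\end{enumerate}
\end{theorem}

We need three lemmas. A {\it predictor} is a map $\phi:\cX^n\to\cY^n$ whose $i$th component depends only on $x_1,\ldots,x_{i-1}$. Constant maps are predictors.

\begin{lemma}\label{pred}
Let $\phi$ be a predictor, $Q$ a joint type on $\cX\times\cY\times\cZ$, $\bz\in\cZ^n$, and $P$ a distribution on $\cX^n$.
\begin{enumerate}
\item[(a)] At most $e^{nH_Q(X|Y,Z)}$ vectors $\bx$ satisfy $(\bx,\phi(\bx),\bz)\in\cT(Q)$. At most $e^{nH_Q(X|Y)}$ satisfy $(\bx,\phi(\bx))\in\cT(Q_{XY})$.
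\item[(b)] If $P(\bx)\le e^{-n[H_Q(X|Y)-\gamma]}$ on a set $\cS$, then
\[
\sum_{\bx\in\cS:\ (\bx,\phi(\bx),\bz)\in\cT(Q)}P(\bx)W(\bz|\bx)\le e^{-n[H_Q(Z|Y)+D_W(Q)-\gamma]}.
\]
\item[(c)] For every integer $k\ge1$ there is a predictor $\phi_P$, with alphabet $\cY=\{0,\ldots,k\}^{\cX}$, such that for all $\bx$ and $\by=\phi_P(\bx)$,
\[
P(\bx)\le\exp\{-n[\hat H_{\bx\by}(X|Y)-|\cX|/k]\}.
\]
\end{enumerate}
\end{lemma}

\pf{Proof}
(a) Define $Q_{X|YZ}$ arbitrarily where the conditioning has probability zero. Since $\phi$ is a predictor, $\prod_iQ_{X|YZ}(x_i|\phi_i(\bx),z_i)$ sums to one over $\bx$, as is seen by summing over $x_n$, then $x_{n-1}$, and so on. Each vector being counted contributes $e^{-nH_Q(X|Y,Z)}$. The second claim follows in the same way, without $\bz$.

(b) In every term, $W(\bz|\bx)=e^{-n[H_Q(Z|X,Y)+D_W(Q)]}$. Apply (a) and the identity
\[
H_Q(X|Y)+H_Q(Z|X,Y)-H_Q(X|Y,Z)=H_Q(Z|Y).
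\]

(c) Let $p_i$ be the conditional distribution of the $i$th symbol given $x_1,\ldots,x_{i-1}$ under $P$, taken to be uniform if this prefix has probability zero. Let $y_i$ be the vector with entries $y_i(a)=\lceil kp_i(a)\rceil$, $a\in\cX$. Put $V(a|y)=y(a)/\sum_{a'}y(a')$. Since $\sum_{a'}y_i(a')\le k+|\cX|$, we have $p_i(a)\le e^{|\cX|/k}V(a|y_i)$. Hence
\[
P(\bx)=\prod_ip_i(x_i)\le e^{n|\cX|/k}\prod_iV(x_i|y_i)\le e^{n|\cX|/k}e^{-n\hat H_{\bx\by}(X|Y)},
\]
because the last product is maximized by the empirical conditional distribution.\eop

\begin{lemma}\label{overlap}
Let $f$ be any encoder, $\cB\subseteq\cZ^n$ nonempty, $\kappa>0$, and $\theta=\sum_{\bz\in\cB}\bE\min\{P(\bz|U_1),\kappa\}$. Then
\[
\Po(f)\ge\frac\theta4\min\Bigl\{1,\frac{(M-1)\theta}{\kappa|\cB|}\Bigr\}.
\]
\end{lemma}

\pf{Proof}
Let $K(\bz,t)$ be the number of indices $m$ with $P(\bz|U_m)>t$. Then
\[
M\Po(f)=\sum_{\bz}\bE\Bigl\{\sum_mP(\bz|U_m)-\max_mP(\bz|U_m)\Bigr\}
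=\sum_{\bz}\int_0^\infty\bE[K(\bz,t)-1]_+\,dt .
\]
The variable $K(\bz,t)$ is binomial, with $M$ trials and success probability $p=\Pr\{P(\bz|U_1)>t\}$. Thus $\bE[K-1]_+=\psi(p)$, where $\psi(p)=Mp-1+(1-p)^M$ is convex. The average of $p$ over $(\bz,t)\in\cB\times[0,\kappa]$ is $\theta/(\kappa|\cB|)$. Restricting to this set and applying Jensen's inequality,
\[
M\Po(f)\ge\kappa|\cB|\,\psi\bigl(\theta/(\kappa|\cB|)\bigr).
\]
Finally, $K-1\ge K/2$ when $K\ge2$, so
\[
\psi(p)\ge\tfrac12Mp\,[1-(1-p)^{M-1}]\ge\tfrac14Mp\min\{1,(M-1)p\}.
\]
The last two displays give the claim.\eop

\begin{lemma}\label{key}
Let $f$ be an encoder, with a predictor $\phi_u$ for each label $u$. Let $Q_{XY}$ be a joint type, $\beta,\gamma\ge0$, and $\cS\subseteq\cT(Q_X)$ with $|\cS|\ge e^{-n\beta}|\cT(Q_X)|$. Suppose that every $\bx\in\cS$, with $u=f(\bx)$, satisfies
\[
(\bx,\phi_u(\bx))\in\cT(Q_{XY}),\qquad P(\bx|u)\le e^{-n[H_Q(X|Y)-\gamma]}.
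\]
Then, for every $W$ and $M\ge2$,
\[
\Po(f)\ge\exp\{-n[E_W(Q_{XY},R_n)+2\beta+\gamma+8\eta]\}.
\]
\end{lemma}

\pf{Proof}
Let the type $Q$ be an extension of $Q_{XY}$ with $D_W(Q)<\infty$. We apply Lemma \ref{overlap} with $\cB=\cT(Q_Z)$ and $\kappa=e^{-n[H_Q(Z|Y)+D_W(Q)-\gamma]}$. By Lemma \ref{pred}(b),
\[
\min\{P(\bz|u),\kappa\}\ge\sum_{\bx\in\cS\cap f^{-1}(u):\ (\bx,\phi_u(\bx),\bz)\in\cT(Q)}P(\bx|u)W(\bz|\bx).
\]
Average over $u$ and sum over $\bz\in\cB$. For a fixed $\bx\in\cS$, the vectors $\bz$ that occur form an ordinary conditional type class given the pair $(\bx,\phi_{f(\bx)}(\bx))$. Its probability under $W(\cdot|\bx)$ is at least $e^{-n[D_W(Q)+\eta]}$. Therefore
\[
\theta\ge e^{-n[D_G(Q)+D_W(Q)+\beta+2\eta]},\qquad
\kappa|\cB|\le e^{n[I_Q(Y;Z)-D_W(Q)+\gamma]},
\]
and Lemma \ref{overlap} gives
\[
\Po(f)\ge\tfrac14\exp\{-n(D_G(Q)+D_W(Q)+[I_Q(Y;Z)+D_G(Q)-R_n]_++2\beta+\gamma+4\eta)\}.
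\]
Choose $Q$ by applying Lemma \ref{approx}(b) to a minimizer in (\ref{EW}), at a cost of $3\eta$, and use $4\le e^{n\eta}$.\eop

\pf{Proof of Theorem \ref{conj}}
The upper bound is (\ref{ub}). For the lower bound, take the type $Q_X$ that attains $E_W(f)$. Give the label $(Q_X,\by)$ the constant predictor $\by$. Let $\cS$ be the union of the cells in $\cT(Q_X)$ that have at least $|\cT(Q_X)|/(2|\cC_Q|)$ members. The other cells cover at most half of $\cT(Q_X)$. The distribution $P(\cdot|u)$ is uniform on its cell, and
\[
|\cT(Q_X)|/(2|\cC_Q|)\ge e^{n[H_Q(X|Y)-\Delta-2\eta]}.
\]
Lemma \ref{key} thus applies with $\beta=\eta$ and $\gamma=\Delta+2\eta$.\eop

\pf{Proof of Theorem \ref{dom}}
Put $k=\lceil n^{1/(|\cX|+1)}\rceil$, $\cY=\{0,\ldots,k\}^{\cX}$ and $\epsilon_n=|\cX|/k+18\eta$. This sequence has the stated order.

Append the type of $\bx$ to the label $f(\bx)$. This cannot increase the ML error probability. For each refined label $u$, the distribution $P(\cdot|u)$ is uniform on the cell, whatever $G$ is. Let $\phi_u$ be its predictor from Lemma \ref{pred}(c).

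Fix a type $Q_X$. Let $\ell(Q_X)$ be the smallest $t$ such that $L(f(\bx))\le t$ for at least a fraction $1/n$ of $\cT(Q_X)$. Then
\begin{equation}\label{quant}
L(f(\bx))\ge\ell(Q_X)\quad\mbox{for at least a fraction $1-1/n$ of }\cT(Q_X).
\end{equation}
Classify the vectors of $\cT(Q_X)$ with $L(f(\bx))\le\ell(Q_X)$ by the joint type of $(\bx,\phi_u(\bx))$, where $u$ is the refined label of $\bx$. Let $\cS$ be a largest class, and let $Q_{XY}$ be its joint type. Then $|\cS|\ge e^{-2n\eta}|\cT(Q_X)|$. Note that $Q_{XY}$ does not depend on $G$, $W$ or $M$.

By the Kraft inequality, $\cS$ meets at most $e^{\ell(Q_X)}$ cells. By Lemma \ref{pred}(a), each of them contains at most $e^{nH_Q(X|Y)}$ members of $\cS$. Since $|\cS|\ge e^{n[H_Q(X)-3\eta]}$,
\begin{equation}\label{rate}
I_Q(X;Y)\le\ell(Q_X)/n+3\eta .
\end{equation}
Lemma \ref{key}, applied to the refined encoder with $\beta=2\eta$ and $\gamma=|\cX|/k$, gives
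\begin{equation}\label{lb}
\Po(f)\ge\exp\{-n[E_W(Q_{XY},R_n)+|\cX|/k+12\eta]\}\qquad\mbox{for all }G,\ W,\ M.
\end{equation}

We have now assigned a joint type to every $Q_X$. Let $f^*$ be a $4\eta$--regular quantizer for this assignment. By (\ref{length}) and (\ref{rate}), its length on $\cT(Q_X)$ is at most $\ell(Q_X)+8n\eta$, so (a) follows from (\ref{quant}). By (\ref{ub}), $\Pu(f^*)\le e^{-n[E_W(f^*)-6\eta]}$. Since (\ref{lb}) holds for every $Q_X$, part (b) follows.\eop

\pf{Proof of the converse part of Theorem \ref{main}}
Consider any sequence of encoders $f_n$ that meet the constraint. The joint type in (\ref{rate}) and (\ref{lb}) does not depend on $W$. Hence, uniformly over the types $Q_X$,
\[
-\frac1n\log\sup_{W\in\cW}\Po(f_n)\le F\bigl(Q_X,\ell(Q_X)/n+\epsilon_n\bigr)+o(1).
\]
This bound applies even to decoders that know $W$. Let $Q^*$ attain the minimum in (\ref{rel}). By the continuity and monotonicity of $F$, it suffices to find types $Q_n\to Q^*$ with $\limsup\ell(Q_n)/n\le r(Q^*)$. Any sequence $Q_n\to Q^*$ will do under (C1), or when $r(Q^*)=\infty$. In the remaining cases we use (\ref{quant}) and $G(\cT(Q_X))\ge(n+1)^{-|\cX|}e^{-nD_G(Q)}$.

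Under (C2), $Q^*=G$. The types within distance $n^{-1/3}$ of $G$ have total probability $1-o(1)$, so one of them has $\ell\le n[\RC+o(1)]$.

Under (C3), $D_G(Q^*)\le\EC$. Let $Q_n$ be a type nearest to $(1-n^{-1/3})Q^*+n^{-1/3}G$. By convexity, $D_G(Q_n)\le\EC-n^{-1/2}$ for large $n$. Then $(1-1/n)G(\cT(Q_n))>e^{-n\EC}$ for large $n$, which forces $\ell(Q_n)<n\RC$.

Under (C4), $(1-1/n)G(\cT(Q_n))e^{s\ell(Q_n)}\le e^{n\Lambda}$ for any $Q_n\to Q^*$. This gives $\ell(Q_n)/n\le r(Q^*)+o(1)$.\eop

\section{Joint Compression of the Database}

So far, one encoder has been applied to each entry. We now allow an arbitrary function $U$ of $(\bX_1,\ldots,\bX_M)$ with at most $e^{nM\RC}$ values, and the decoder observes $(U,\bZ)$. Let the channel be known, $\cW=\{W\}$, and let $P_n^{\rm joint}$ be the smallest achievable error probability.

Write $E_\infty=\min_{Q_X}F(Q_X,\infty)$, which is the exponent without compression. The reliability function under (C2) is then $\min\{F(G,\RC),E_\infty\}$. Call $Q_{XY}$ {\it admissible} if $Q_X=G$ and $I_Q(X;Y)\le\RC$. With $\min\emptyset=\infty$, define
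\[
e(Q_{XY},R)=\min_{Q_{Z|XY}:\ I_Q(Y;Z)\le R}D_W(Q),\qquad
\Esp(R)=\sup_{Q_{XY}\ \rm admissible}e(Q_{XY},R).
\]
Let $C$ be the supremum of $I_Q(Y;Z)$ over admissible $Q_{XY}$, with $Q_{Z|XY}=W$. This is the capacity of \cite{Tuncel09}. Let $P_Z$ be the output distribution of $W$ under $G$.

\begin{theorem}\label{joint}
For every DMC and $0\le R'<\RI$, all limit points of $-\frac1n\log P_n^{\rm joint}$ lie between
\[
\min\{F(G,\RC),E_\infty\}\qquad\mbox{and}\qquad\min\{\Esp(R'),E_\infty\}.
\]
Suppose that $W$ is strictly positive and $C>0$, and put $\chi=\sum_{x,z}G(x)[P_Z(z)-W(z|x)]^2/W(z|x)$. Then, for $\RI>C-\min\{C/2,C^2/(4\chi)\}$, the limit exists and equals $\min\{F(G,\RC),E_\infty\}$.
\end{theorem}

The last equality cannot hold for all channels and rates. Take a uniform binary source, a noiseless channel, and $0<\RI<R_1<\RC<\log2$. Separate encoding has exponent $\RC-\RI$. A joint encoder can store the first $\lceil nR_1/\log2\rceil$ bits of each vector, a flag, and the remaining bits whenever this prefix is shared with another entry. The number of flagged entries is at most twice the number that repeat an earlier prefix. The latter is stochastically dominated by a binomial variable with parameters $M$ and $Me^{-nR_1}$. The memory therefore overflows with double--exponentially small probability. Otherwise, an error requires a second copy of the queried vector. The exponent $\log2-\RI$ is thus achievable.

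\pf{Proof of Theorem \ref{joint}}
For achievability, apply to each entry the quantizer constructed for (C2) at rate $\RC-\delta$. Its lengths are $O(n)$. By Hoeffding's inequality, their sum exceeds $t=nM(\RC-\delta/2)$ with probability at most $e^{-cM}$, for some $c>0$, which is negligible because $\RI>0$. By the Kraft inequality, at most $e^t$ tuples of labels have total length at most $t$. Use one more value of $U$ for overflow, and let $\delta\to0$.

The upper bound $E_\infty$ follows by revealing all source vectors to the decoder and applying Theorem \ref{main} under (C1) with rate $\log|\cX|$. For the other upper bound, assume $\Esp(R')<\infty$, and take $k$ and $\cY$ as in the proof of Theorem \ref{dom}. Let $\phi_{m,u}$ be the predictor of Lemma \ref{pred}(c) for the conditional distribution of $\bX_m$ given $U=u$. Put $\bX=\bX_J$ and $\bY=\phi_{J,U}(\bX)$. Conditioning on the joint type of $(\bX,\bY)$ and using Lemma \ref{pred}(a),
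\[
n[H(G)-\RC]\le\frac1MH(\bX_1,\ldots,\bX_M|U)\le H(\bX|J,U)\le n\eta+n\bE\hat H_{\bX\bY}(X|Y).
\]
Since $\bE\hat H_{\bX}(X)\le H(G)$, we get $\bE\hat I_{\bX\bY}(X;Y)\le\RC+\eta$.

Fix $\delta>0$. By Markov's inequality and the law of large numbers, the event $\{\hat I_{\bX\bY}(X;Y)\le\RC+\delta,\ \|\hat P_{\bX}-G\|\le\delta\}$ has probability bounded away from zero for large $n$. So some joint type $Q_{XY}$ with these two properties has probability at least $e^{-2n\eta}$. By Lemma \ref{approx}(c), its distance from an admissible distribution tends to zero with $\delta$. By Lemma \ref{approx}(a) and (b), for small $\delta$ and large $n$ it has an extension $Q$, which is a type, with
\[
D_W(Q)\le\Esp(R')+\eta,\qquad I_Q(Y;Z)\le(R'+\RI)/2 .
\]
The event $\{(\bX,\bY,\bZ)\in\cT(Q)\}$ has probability at least $e^{-n[D_W(Q)+3\eta]}$. For each $(u,\bz)$, the decoder names only one index. By Lemma \ref{pred}(b) and (c), the probability that this event occurs and the decision is correct is therefore at most
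\[
\frac{|\cT(Q_Z)|}{M}\,e^{-n[H_Q(Z|Y)+D_W(Q)-|\cX|/k]}\le e^{-n[D_W(Q)+R_n-I_Q(Y;Z)-|\cX|/k]}.
\]
This is exponentially smaller than the probability of the event. Hence $P_n^{\rm joint}\ge\frac12e^{-n[\Esp(R')+4\eta]}$ for large $n$.

For the last claim, fix an admissible $Q_{XY}$ and write $e(R)=e(Q_{XY},R)$. This function is convex, because $D_W(Q)$ and $I_Q(Y;Z)$ are convex in $Q_{Z|XY}$. The channel $(1-t)W+tP_Z$ gives $I_Q(Y;Z)\le(1-t)C$. It also gives $D_W(Q)\le t^2\chi$, since divergence is bounded by $\chi^2$--divergence. If $0<a=C-R\le\min\{C/2,C^2/(4\chi)\}$, it follows that $e(R-a)\le4\chi a^2/C^2\le a$. By convexity and nonnegativity, $e(\tilde R)+\tilde R-R\ge e(R)$ for all $\tilde R\ge R$. Thus $E_W(Q_{XY},R)=e(R)$. For $R\ge C$, both sides vanish. Take the supremum over admissible $Q_{XY}$ at $R=R'$, and let $R'\uparrow\RI$.\eop

\section{Summary and Conclusion}

We have determined the reliability function of identification from a database of individually compressed vectors, for known and unknown DMCs and at all rates. Type--covering quantization with universal decoding attains it, and every other encoder is matched by one such quantizer for all sources and channels at once. The same argument removes the positivity assumption from Merhav's theorem on ML decoding. For the larger class of joint encoders, we obtained bounds that meet near capacity for strictly positive channels. The exponent of joint compression at all rates remains open.

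\section*{Appendix}

\subsection*{A.1 Proof of Lemma \ref{exist}}

If $Y=X$ and $\cC_Q=\cT(Q_X)$, every vector is covered, and (\ref{pack}) follows from $|\cT(\by|\bz)|\le e^{n\hat H_{\by\bz}(Y|Z)}$. Consider now a random codebook. One draw has joint type $Q_{XY}$ with a given $\bx\in\cT(Q_X)$ with probability at least $e^{-n[I_Q(X;Y)+\eta]}$. So $\bx$ is uncovered with probability at most $\exp\{-e^{n(\Delta-\eta)}\}\le\exp\{-e^{n\Delta/2}\}$.

For given $\bz$ and $Q_{YZ}$, the number of draws that have joint type $Q_{YZ}$ with $\bz$ is binomial, with mean $\lambda\le2e^{n[I_Q(X;Y)-I_Q(Y;Z)+\Delta+\eta]}$. Let $t=\exp\{n([I_Q(X;Y)-I_Q(Y;Z)]_++2\Delta)\}$. Then $\lambda/t\le2e^{-n\eta}\le e^{-2}$. By the Chernoff bound, the number exceeds $t$ with probability at most $(e\lambda/t)^t\le e^{-t}\le\exp\{-e^{2n\Delta}\}$. A union bound over $\bx$ and over $(Q_X,Q_{YZ},\bz)$ completes the proof.

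\subsection*{A.2 Proof of Lemma \ref{approx}}

(a) We may assume that the distance equals $\tau$. Write $Q_{XY}=(1-\tau)Q_0+\tau Q_1$ and $Q'_{XY}=(1-\tau)Q_0+\tau Q_2$, for distributions $Q_0,Q_1,Q_2$. Given $V=Q_{Z|XY}$, set
\[
Q'_{XYZ}=(1-\tau)\,Q_0\times V+\tau\,Q_2\times W.
\]
By the joint convexity of the divergence, $D_W(Q')\le(1-\tau)D_W(Q_0\times V)\le D_W(Q)$.

Under both $Q$ and $Q'$, the entropy $H(Z|Y)$ exceeds $(1-\tau)H_{Q_0\times V}(Z|Y)$ by an amount between $0$ and $\tau\log|\cZ|+h(\tau)$. This is seen by conditioning on the mixture component. The same reasoning applies to $H(Z)$, $H(X|Y)$ and $H(X)$. Also, $\sum_xQ_X(x)\log G(x)$ changes by at most $\tau\max_x|\log G(x)|$. None of these bounds depends on $\cY$ or $W$, and together they give $\omega$.

(b) For each $(x,y)$, round down the numbers $nQ(x,y,z)$, $z\in\cZ$. Their fractional parts add up to an integer $j$. Among the letters $z$ with a nonzero fractional part, add one to the $j$ letters with the largest $W(z|x)$. The result is a type $Q'$ with the same marginal $Q_{XY}$, and with $\bE_{Q'}\log W(Z|X)\ge\bE_Q\log W(Z|X)$.

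The $\ell_1$ distance between $Q$ and $Q'$ is at most $\nu/n\le1/2$, where $\nu=|\cX||\cY||\cZ|$. Two distributions on at most $\nu$ letters, at $\ell_1$ distance $t\le1/2$, have entropies that differ by at most $t\log(\nu/t)$ \cite[Lemma 2.7]{CK11}. So each of $H(X,Y,Z)$, $H(Y,Z)$ and $H(Z)$ changes by at most $\eta$. The claim follows from
\[
D_W(Q)=H_Q(X,Y)-H_Q(X,Y,Z)-\bE_Q\log W(Z|X)
\]
and $I_Q(Y;Z)=H_Q(Y)+H_Q(Z)-H_Q(Y,Z)$.

(c) Apply $Q_{Y|X}$ to $Q'_X$, and replace the output by a fixed letter with probability $\lambda=\min\{1,[\tau+\omega(\tau)]/r_0\}$. The joint distribution moves by at most $\tau+\lambda$. By (a) and convexity, the new mutual information is at most $(1-\lambda)[r'+\tau+\omega(\tau)]\le r'$.

\subsection*{A.3 The Size of the Reproduction Alphabet}

Fix $W$ and $Q_{XY}$. Let $V=Q_{Z|XY}$ range over the channels that vanish wherever $W$ does. Both $D_W(Q)$ and $I_Q(Y;Z)$ are convex and continuous in $V$, and $[t]_+=\max_{0\le\rho\le1}\rho t$. By the minimax theorem, there is $\rho\in[0,1]$ with
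\[
E_W(Q_{XY},\RI)=D_G(Q)+\rho[D_G(Q)-\RI]+\min_V\{D_W(Q)+\rho I_Q(Y;Z)\}.
\]
For any other $Q_{XY}$ and this $\rho$, the same relation holds with ``$\ge$''.

A minimizer $V^*$ is positive wherever $Q_{XY}(x,y)W(z|x)>0$. Otherwise, along $(1-t)V^*+tW$, the divergence would have slope $-\infty$ at $t=0$, while the convex function $I_Q(Y;Z)$ would increase at most linearly. For a channel with this positivity property, optimality is equivalent to stationarity. That is, for each $(x,y)$ of positive probability,
\[
\log\frac{V^*(z|x,y)}{W(z|x)}+\rho\log\frac{Q_{Z|Y}(z|y)}{Q_Z(z)}
\]
must be constant over the support of $W(\cdot|x)$.

Now hold $Q_{X|Y}$ and $V^*$ fixed, and vary $Q_Y$ while preserving $Q_X$, $Q_Z$ and $H_Q(X|Y)$. This imposes at most $|\cX|+(|\cZ|-1)+1$ independent linear equations, including normalization. On the resulting polytope, $I_Q(X;Y)$ is constant and the stationarity condition continues to hold, so $V^*$ remains a minimizer. The value $D_W(Q)+\rho I_Q(Y;Z)$ is linear in $Q_Y$ there. It is maximized at a vertex, which has at most $|\cX|+|\cZ|$ nonzero entries. Passing to this vertex does not decrease $E_W$. With $\cY$ fixed, the supremum in (\ref{F}) is attained, by continuity and compactness.

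\subsection*{A.4 The Binary Symmetric Case}

Let $G$ be uniform on $\{0,1\}$, and let $W$ be a binary symmetric channel with crossover probability $p\in(0,1/2)$. Let $\RC=\log2-h(q)$ with $q\in(0,1/2)$. Under (C4), read $\RC=\Lambda/s$. In all four cases, $r(Q_X)\ge\RC=r(G)$. Let $\pi$ be the joint distribution of independent bits $A$ and $B$ with means $q$ and $p$. We claim that
\begin{equation}\label{bin}
E^*(\RI)=\min_{Q_{AB}:\ Q_A(1)=q}\bigl\{D(Q_{AB}\|\pi)+[\log2-H_Q(A\oplus B)-\RI]_+\bigr\}.
\end{equation}

To prove ``$\ge$'', take $Y=X\oplus A$ for every $Q_X$, with $A$ independent of $X$ and of mean $q$. Then $I_Q(X;Y)\le\RC$. For any extension, put $B=X\oplus Z$ and $t=\log2-H_Q(Z)\ge0$. We have
\[
D_G(Q)+D_W(Q)=D(Q_{AB}\|\pi)+\log2-H_Q(Z|A,B)\ge D(Q_{AB}\|\pi)+t,
\]
and $I_Q(Y;Z)\ge\log2-H_Q(A\oplus B)-t$. Since $t+[a-t]_+\ge[a]_+$, the inequality follows.

To prove ``$\le$'', let $\rho\in[0,1]$ and $\sigma\in[0,\log2]$, and define
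\[
g_\rho(\sigma)=\min_{Q_{Z|X}}\{D(Q_{XZ}\|Q_X\times W)+\rho[\log2-H_Q(Z)]\},
\qquad H_Q(X)=\log2-\sigma .
\]
The minimum is convex in $Q_X$ and invariant under flipping $X$. So $g_\rho$ is well defined and nondecreasing. Yu \cite[Theorem 3]{Yu2} proved that $\sigma+g_\rho(\sigma)$, which is $\varphi_{-1/\rho}$ in his notation, is concave for $\rho>0$; also $g_0=0$. Take any $Q_{XY}$ with $Q_X=G$ and $I_Q(X;Y)\le\RC$, and put $\sigma_y=\log2-H_Q(X|Y=y)$. Using $I_Q(Y;Z)\le\log2-H_Q(Z|Y)$, the minimax theorem and Jensen's inequality,
\[
E_W(Q_{XY},\RI)\le\max_{0\le\rho\le1}\Bigl\{\sum_yQ_Y(y)g_\rho(\sigma_y)-\rho\RI\Bigr\}
\le\max_{0\le\rho\le1}\{g_\rho(\RC)-\rho\RI\}.
\]
By the minimax theorem again, the last expression is the right side of (\ref{bin}), with $A$ as the channel input and $A\oplus B$ as its output.

\end{document}
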